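\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\m}{\mathsf m}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Imag}{Im}

\title[Arithmetic-geometric means for K3 surfaces]{Arithmetic-geometric means for K3 surfaces of degree two and for eight and twelve points on the line}
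\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (Primary), 33C65, 11F55 (Secondary)}
\keywords{Arithmetic-geometric mean, K3 surfaces, period maps, Lauricella functions}

\begin{document}
\begin{abstract}
We construct arithmetic-geometric means for plane sextics and for binary forms of degrees eight and twelve, which have $19$, $5$ and $9$ moduli. One step writes a form as one discriminant of a bihomogeneous form and replaces it by the other discriminant. Near a monomial the iteration converges quadratically or cubically, and its limit is given by a period of the associated cyclic covering. For sextics, each step doubles the period point of the K3 surface. For almost every form, the limits along suitable branches generate all of its periods. For octics we obtain a closed recursion in square roots, which extends the four-term mean of Kato and Matsumoto.
\end{abstract}
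\maketitle

\section{Introduction}
The model for this paper is the iteration $(a,b)\mapsto((a+b)/2,\sqrt{ab})$ on positive numbers. Gauss proved that its limit $M_{\mathrm G}(a,b)$ satisfies
\[
\frac1{M_{\mathrm G}(a,b)}=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{\sqrt{a^2\cos^2\theta+b^2\sin^2\theta}}.
\]
Each step preserves this period of an elliptic curve and doubles the period ratio, so the convergence is quadratic. Changing the signs of finitely many square roots produces other periods of the same curve \cite{Cox}.

Richelot found such an iteration for curves of genus two \cite{BM}, and Donagi and Livn\'e for genus three \cite{DL}. J. M. Borwein and P. B. Borwein found a cubic and a quartic analogue \cite{BB}. Koike and Shiga extended the cubic one to three terms by means of a two-dimensional ball quotient \cite{KS}. Kato and Matsumoto \cite{KM} extended the quartic one to the recursion
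\begin{equation}\label{KMrec}
\begin{aligned}
a'&=\tfrac14(a+b+c+d),& b'&=\tfrac12\sqrt{(a+d)(b+c)},\\
c'&=\tfrac12\sqrt{(a+c)(b+d)},& d'&=\tfrac12\sqrt{(a+b)(c+d)},
\end{aligned}
\end{equation}
and expressed its limit by Lauricella's series:
\begin{equation}\label{KMform}
\frac a{M_{\mathrm{KM}}(a,b,c,d)}=F_D\Big(\tfrac14,\tfrac14,\tfrac14,\tfrac14,1;1-\frac{b^2}{a^2},1-\frac{c^2}{a^2},1-\frac{d^2}{a^2}\Big)^2 .
\end{equation}
Matsumoto and Nakano \cite{MN} explained \eqref{KMform} through a transformation of a three-dimensional ball.

That ball lies in the five-dimensional ball of eight points on the line. This family and its Eisenstein counterpart, twelve points on the line, are the two ancestral families of Deligne and Mostow \cite{DM,Mos}. Nakano \cite{Nak} has extended the Thomae-type formula of \cite{MN} to eight points, but we know of no mean for either family. For K3 surfaces, the means known to us concern Kummer surfaces and double planes branched along six lines \cite{MT}, which have at most four moduli and Picard number at least $16$.

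We construct means for both ancestral families and for the whole family of K3 surfaces of degree two. Let $F(y)$ be a form of degree $nk$ in $n$ variables, in one of the following cases.
\[
\begin{array}{c|c|ccc|c|c}
&F&n&k&p&\text{moduli}&\text{bidegree of }V\\ \hline
\text{(G)}&\text{binary octic}&2&4&2&5&(2,2)+(1,1)\\
\text{(E)}&\text{binary form of degree }12&2&6&3&9&(3,3)\\
\text{(K)}&\text{plane sextic}&3&2&2&19&(2,2)
\end{array}
\]
We write $F$ as the discriminant in $x$ of a form $V(x,y)$ of the given bidegree, and replace it by a constant multiple of the discriminant of $V$ in $y$. Near $F_0=(y_1\cdots y_n)^k$ this operation has a distinguished branch $\cR$. We prove that $\cR^jF$ converges with order $p$ to a multiple $M(F)F_0$, and that
\begin{equation}\label{main}
M(F)^{-1/k}=\frac1{(2\pi i)^{n-1}}\int_{|y_1|=\dots=|y_{n-1}|=1}\frac{dy_1\cdots dy_{n-1}}{F(y_1,\dots,y_{n-1},1)^{1/k}}
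\end{equation}
(Theorem \ref{limit}). The right-hand side is a period of $w^k=F(y)$. In case (K), the period point $Z$ of this K3 surface in the $19$-dimensional tube domain satisfies
\begin{equation}\label{dbl}
Z(\cR F)=2Z(F)
\end{equation}
(Theorem \ref{doubling}). For almost every $F$, near $F_0$ or not, finitely many steps along other branches lead into the domain of $\cR$, and the resulting limits generate all periods of $F$ (Theorem \ref{global}). In case (K) they give the period of every primitive isotropic class. In case (G), the map $\cR$ has a closed form in square roots (Theorem \ref{closed}), and \eqref{KMrec} is a special case. In cases (E) and (K) a step is the solution of a regular system of polynomial equations, and we give no formula in radicals.

The correspondences between the two discriminants are not new. Case (K) belongs to the theory of Verra threefolds and fourfolds \cite{Ver,vG,KKM}. For double fibrations over $\mathbb P^1\times\mathbb P^1$, Yu and Zheng \cite{YZ} obtained commensurabilities of Deligne--Mostow groups, and Wang, Yu and Zheng \cite{WYZ} obtained transformation formulas by exchanging two integrations. Our contribution is to turn these correspondences into convergent iterations and to determine their limits.

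The main idea is the choice of a very degenerate form $V_0$, both of whose discriminants are multiples of $F_0$. The first discriminant is a submersion on a slice through $V_0$, and this defines $\cR$. A torus fixes $V_0$ and acts on $x$ by the $p$-th powers of its characters on $y$. This symmetry alone forces convergence of order $p$. Together with the equations of Gelfand, Kapranov and Zelevinsky \cite{GKZ}, it also gives the invariance of the integral \eqref{main}. Analytic continuation then gives the action on all periods, and Koecher's principle controls the iteration far from $F_0$.

\section{Three Families of Cyclic Coverings}
\subsection{The torus period}
We call $F$ \emph{non-singular} if the hypersurface $F=0$ is smooth. The covering $X_F\colon w^k=F(y)$ is then a curve or a K3 surface. It carries the holomorphic form given on $y_n=1$ by $\omega_F=(2\pi i)^{1-n}dy_1\cdots dy_{n-1}/w$. Write
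\begin{equation}\label{coef}
F=c_0F_0\Big(1+\sum_{m\ne0}c_my^m\Big),\qquad m\in\Z^n,\quad m_1+\dots+m_n=0 .
\end{equation}
If $\sum_{m\neq0}|c_m|<1$, a choice of $c_0^{1/k}$ lifts the torus $|y_1|=\dots=|y_n|$ to a cycle $e$ on $X_F$. The binomial theorem gives the hypergeometric series
\begin{equation}\label{series}
\Pi(F):=\int_e\omega_F=c_0^{-1/k}\sum_{\nu}(-1)^{|\nu|}\frac{\Gamma(|\nu|+1/k)}{\Gamma(1/k)}\prod_{m\ne0}\frac{c_m^{\nu_m}}{\nu_m!},
\end{equation}
summed over the families of integers $\nu_m\ge0$ with $\sum\nu_mm=0$. In cases (G) and (E), $\Pi$ gives a solution of Lauricella's system $E_D$ in five and nine variables.

\subsection{Period maps}
Let $\mathcal O$ be $\Z[i]$, $\Z[e^{2\pi i/3}]$, $\Z$ in cases (G), (E), (K), and let $\F$ be its field of fractions. In cases (G) and (E), let $\Lambda(F)$ be $H_1(X_F,\Z)\otimes_{\Z[\Z/k]}\mathcal O$ modulo torsion, formed with the character of $\omega_F$. It has a Hermitian form of signature $(1,5)$ or $(1,9)$. In case (K), let $\Lambda(F)$ be the primitive part of $H_2(X_F,\Z)$. It is an even lattice of signature $(2,19)$ and discriminant group $\Z/2$.

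A \emph{marking} identifies $\Lambda(F)$ with a fixed lattice $\Lambda$ by transport along a path of non-singular forms. Integration of $\omega_F$ then gives an $\mathcal O$-linear map $v(F)\colon\Lambda\to\C$. It lies in the cone $\Omega$ defined by $\langle v,v\rangle>0$ for the dual Hermitian form. In case (K) we also require $(v,v)=0$ and take one connected component.

In case (K), a vector $\delta$ of an even lattice is \emph{unigonal} if $\delta^2=-2$ and all products with $\delta$ are even. Let $\Omega^\circ$ be the complement in $\Omega$ of the hyperplanes $v(\delta)=0$ with $\delta\in\Lambda$ unigonal. In the other cases put $\Omega^\circ=\Omega$. We call $v$ \emph{general} if it is injective on $\Lambda$, and a non-singular $F$ general if $v(F)$ is. Let $\cA$ be the affine quotient of the space of forms by $\SL_n$, and $[F]\in\cA$ the class of $F$.

\begin{fact}[\cite{DM,Mos} for (G), (E); {\cite{Bea,Sha}, \cite[Theorem 8.6]{Loo}} for (K)]\label{periods}\
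\begin{enumerate}
\item The monodromy group $\Gamma$ is an arithmetic lattice in $\mathrm U(1,5)$, $\mathrm U(1,9)$ or $\mathrm O(2,19)$. In case (K) it consists of all isometries of $\Lambda$ preserving $\Omega$.
\item The multivalued map $F\mapsto v(F)$ is a submersion to $\Omega$, and $\langle v(F),v(F)\rangle$ is a constant multiple of $\vol(F)=\int_{\C^{n-1}}|F|^{-2/k}$.
\item There is a $\Gamma$-invariant holomorphic map $\Phi\colon\Omega^\circ\to\cA$ with $\Phi(v(F))=[F]$. Every general $v\in\Omega$ is the period vector of a non-singular form.
\end{enumerate}
\end{fact}

By Borel's density theorem, subgroups of finite index in $\Gamma$ act absolutely irreducibly on $\Lambda$.

\begin{lemma}\label{prim}
The cycle $e$ defines an isotropic element of $\Lambda(F)$. In case (K), $(e,\Lambda(F))=\Z$.
\end{lemma}
\begin{proof}
The cycle can be moved off itself and its images under the covering group, and it misses $y_1=0$. In case (K), take $F=F_0-\varepsilon(y_1^6+y_2^6+y_3^6)$ with small $\varepsilon>0$. By convexity in logarithmic coordinates, the set $F\ge0$ in the open positive real triangle is a closed disc. Its preimage is a sphere, which misses $y_1=0$ and meets $e$ once, transversally, over $(1:1:1)$.
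\end{proof}

In case (K) we can therefore write $\Lambda=\Z e\oplus L\oplus\Z f$ with $f^2=0$, $(e,f)=1$ and $L=\{e,f\}^\perp$ of signature $(1,18)$. Each $v\in\Omega$ is $v(e)v_Z$, where
\[
v_Z(e)=1,\qquad v_Z(\ell)=(Z,\ell)\quad(\ell\in L),\qquad v_Z(f)=-Z^2/2,
\]
and $Y=\Imag Z$ lies in the positive cone of $L\otimes\mathbb R$. We call $Z$ the \emph{period point}. For $\gamma=be+\ell+af$ with $a\ne0$ we have $v_Z(\gamma)=-\frac a2(Z-\ell/a)^2+\frac{\gamma^2}{2a}$. The reverse Cauchy--Schwarz inequality gives $|(Z-\ell/a)^2|\ge Y^2$, so
\begin{equation}\label{est}
|v_Z(\gamma)|\ge\frac{|a|}2Y^2-\frac{|\gamma^2|}{2|a|}.
\end{equation}

\section{Construction of the Iteration}
\subsection{The two discriminants}
Let $\cV$ be the space of forms $V(x,y)$ in two sets of $n$ variables, of the bidegree given in the introduction. In case (G), $V$ is a pair $(r,l)$. For $n=2$ we use the coordinates $s=y_1/y_2$ and $t=x_1/x_2$. In case (K), $\{h,i,j\}$ always denotes $\{1,2,3\}$. Regarding $V$ as a form in $x$, define $\delta_x(V)$ by
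\begin{align*}
\text{(G)}\quad&(r_1^2-4r_0r_2)(r_2l_0^2-r_1l_0l_1+r_0l_1^2), && r=r_2t^2+r_1t+r_0,\ l=l_1t+l_0,\\
\text{(E)}\quad& b^2c^2-4ac^3-4b^3d+18abcd-27a^2d^2, && V=at^3+bt^2+ct+d,\\
\text{(K)}\quad& B_1B_2B_3-\textstyle\sum A_hB_h^2+4A_1A_2A_3, && V=\textstyle\sum_h(A_hx_h^2+B_hx_ix_j).
\end{align*}
The two factors in case (G) are $\disc_tr$ and $\Res_t(r,l)$. Define $\delta_y(V)$ by exchanging $x$ and $y$, and put
\[
D(V)=\delta_x(V),\qquad D'(V)=\kappa^{-1}\delta_y(V),\qquad \kappa=-4,\ -27,\ 4\ \text{ in cases (G), (E), (K)}.
\]
These are forms of degree $nk$ in $y$ and in $x$. We identify the two spaces of forms by renaming the variables.

\begin{definition}
Let $\cV^\circ\subset\cV$ be the open set where $D(V)$ and $D'(V)$ are non-singular. A \emph{step} is a pair $(F,F')=(D(V),D'(V))$ with $V\in\cV^\circ$.
\end{definition}

A step remains a step if $F$ and $F'$ are transformed by independent elements of $\SL_n$, or multiplied by a common constant. Our base point is
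\[
V_0=(s^2+t,\ st),\qquad V_0=s^3t+t^2,\qquad V_0=x_2x_3y_1^2+x_3x_1y_2^2+x_1x_2y_3^2
\]
in the three cases. Let $W_1,W_2,\dots$ be its monomials in the order written. Substitution gives
\begin{equation}\label{span}
D\Big(\sum z_\alpha W_\alpha\Big)=D'\Big(\sum z_\alpha W_\alpha\Big)=\prod z_\alpha^{d_\alpha}\cdot F_0,\qquad (d_\alpha)=(1,2,2),\ (2,2),\ (1,1,1).
\end{equation}

The torus $H=\{\tau\in(\C^\times)^n\mid\tau_1\cdots\tau_n=1\}$ acts on $\cV$ by $y_i\mapsto\tau_iy_i$, $x_i\mapsto\tau_i^px_i$. In case (G) we follow this by $(r,l)\mapsto(\tau_1^2r,\tau_1^{-3}l)$, which changes neither $D$ nor $D'$. The action fixes every $W_\alpha$, and
\begin{equation}\label{equiv}
D(\tau\cdot V)(y)=D(V)(\tau y),\qquad D'(\tau\cdot V)(x)=D'(V)(\tau^px).
\end{equation}

\subsection{Normal forms}
We call $V$ \emph{normal} if it has the following shape.
\begin{itemize}
\item[(G)] $r=(s+u_1+u_2st)^2+t(1+u_3s+u_4st)$ and $l=st+u_5s+u_6$.
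\item[(E)] $b=1+b_1s+b_2s^2$ and $c=s^3+c_2s^2+c_1s$, with $a$, $d$ arbitrary.
\item[(K)] Each $B_h-y_h^2$ is a combination of $y_1y_2,y_2y_3,y_3y_1$, with the $A_h$ arbitrary.
\end{itemize}
The normal forms contain $V_0$ and are stable under $H$. Let $\mathcal F$ be the space of all forms in cases (E) and (K), and of the octics vanishing at $0$ and $\infty$ in case (G).

\begin{lemma}\label{normal}
For normal $V$, both $D(V)$ and $D'(V)$ lie in $\mathcal F$. The map $(\lambda,V)\mapsto\lambda D(V)$ from $\C\times\{\text{normal forms}\}$ to $\mathcal F$ is locally biholomorphic at $(1,V_0)$. Up to scaling and $\SL_n\times\SL_n$, the normal forms are Zariski dense in $\cV$.
\end{lemma}
\begin{proof}
In case (G), the curves $r=0$ and $l=0$ pass through $(s,t)=(0,\infty)$. Also $r(s,0)$ and the coefficient of $s^2$ in $r$ are squares. So $\Res_t$ and $\disc_s$ vanish at $0$, while $\Res_s$ and $\disc_t$ vanish at $\infty$. Conversely, a generic pair can be moved into this position and then scaled to a normal form.

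The first-order variation of $D(V)$ at $V_0$ is
\begin{align*}
\text{(G)}\quad&-u_6s-u_5s^2+2u_1s^3+2u_3s^5+4u_2s^6-4u_4s^7,\\
\text{(E)}\quad&-4d+2s^3(c-s^3)+2s^6(b-1)-4s^9a,\\
\text{(K)}\quad&\textstyle\sum_h(B_h-y_h^2)y_i^2y_j^2-\sum_hA_hy_h^4 .
\end{align*}
In each case, every monomial of $\mathcal F$ other than $F_0$ occurs exactly once. This proves the second assertion.

In cases (E) and (K), the group $\SL_n$ acting on $x$ has finite stabilizer at $V_0$, and $D$ is constant on its orbits. The orbit of $V_0$ is thus transversal to the scaled normal forms. Their dimensions add up to $3+13=16$ and $8+28=36$, which is $\dim\cV$.
\end{proof}

In particular $D$ is dominant. By symmetry so is $D'$, and $\cV^\circ$ is non-empty.

\begin{definition}
For $F\in\mathcal F$ close to a non-zero multiple of $F_0$, write $F=\lambda D(V)$ with $V$ normal and close to $V_0$. We put $\cR F=\lambda D'(V)$.
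\end{definition}

With the notation \eqref{coef}, put $|m|=\max_i|m_i|$ and $\|F\|=\max_{m\ne0}|c_m|^{1/|m|}$. We write $c'_m$ for the coefficients of $\cR F$.

\begin{proposition}\label{contract}
There are $C\ge1$ and $0<\varepsilon<1/(2C)$ such that, on $\cU=\{F\in\mathcal F\mid c_0\neq0,\ \|F\|<\varepsilon\}$,
\[
\|\cR F\|\le C\|F\|^p,\qquad |c_0'/c_0-1|\le C\|F\|^2 .
\]
Hence $\cR\,\cU\subset\cU$, and $\cR^jF$ converges to $M(F)F_0$ for some $M(F)\ne0$.
\end{proposition}
\begin{proof}
By Lemma \ref{normal} and homogeneity, $c_0'/c_0$ and the $c'_m$ with $m\ne0$ are power series in the $c_m$ with $m\neq0$. They converge absolutely for $\|F\|\le\varepsilon_1$, say. By \eqref{equiv}, a monomial $c_{m^{(1)}}\cdots c_{m^{(N)}}$ occurs in $c'_m$ only if $\sum m^{(i)}=pm$. In that case $\sum|m^{(i)}|\ge p|m|$, so $|c'_m|\le C_1(\|F\|/\varepsilon_1)^{p|m|}$. In the same way, $c_0'/c_0-1$ has no constant or linear term.
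\end{proof}

\subsection{Invariance of the torus period}
\begin{theorem}\label{invariance}
For all $V\in\cV$ near $V_0$ we have $\Pi(D(V))=\Pi(D'(V))$, where both sides equal $1$ at $V_0$.
\end{theorem}
\begin{proof}
Put $u=\Pi\circ D-\Pi\circ D'$. For a monomial $\m$ of $\cV$, let $\partial_\m$ be the derivative with respect to its coefficient. In case (G), a product of monomials is understood to record how many factors come from $r$ and from $l$.

We first show that $\partial_{\m_1}\cdots\partial_{\m_N}u$ depends only on the product $\m_1\cdots\m_N$. For a form in $x$ alone, $\delta_x^{-1/k}$ is a non-zero constant multiple of
\[
\int r^{-3/4}l^{-1/2}\,dt,\qquad\int V^{-2/3}\,dt,\qquad\int_{\mathbb R^3}e^{-V}dx
\]
in the three cases. The first two integrals are taken over a Pochhammer loop around two roots of $r$ or $V$, and a M\"obius transformation turns them into beta integrals. The third is taken for positive definite $V$. Differentiating under the integral sign shows that the derivatives of $\delta_x^{-1/k}$ depend only on products of monomials. By analytic continuation this holds wherever $\delta_x\ne0$. Now $\Pi(D(V))$ is the average of $y_1\cdots y_n\,\delta_x(V(\cdot,y))^{-1/k}$ over the unit torus. So $\Pi\circ D$ has the stated property, and by symmetry so has $\Pi\circ D'$. We write $u_\m$ for the derivative attached to a product $\m$.

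Rescaling each $x_i$ by $\sigma_i$ and each $y_i$ by $\tau_i$, with factors near $1$, divides both $\Pi\circ D$ and $\Pi\circ D'$ by $\prod\sigma_i\tau_i$. The two functions also have the same degree in $V$, or in $r$ and $l$. Thus $u$ and all $u_\m$ are semi-invariant under these rescalings, and $u$ is $H$-invariant. Since $H$ fixes $V_0$, we get $u_\m(V_0)=0$ unless $\m$ is $H$-invariant.

Let $\m$ be $H$-invariant. In case (K), $\m=x^ay^b$ has $N$ factors and $2a_i+b_i=2N$. In case (E), $\m=t^as^b$ has $N$ factors and $3a+b=6N$. In case (G), $\m=t^as^b$ has $N$ factors from $r$ and $N'$ from $l$, and $2a+b=2N+3N'$. Hence $\m=\prod W_\alpha^{\nu_\alpha}$ with the integers
\[
\nu=(N-a_i)_i,\qquad \nu=(b/3,\ N-b/3),\qquad\nu=(N+N'-a,\ a-N',\ N'),
\]
respectively. By semi-invariance and \eqref{span},
\[
u_\m\Big(\sum z_\alpha W_\alpha\Big)=C_\m\prod z_\alpha^{-d_\alpha/k-\nu_\alpha}
\]
for a constant $C_\m$. Differentiate this many times in each $z_\alpha$. The left-hand side becomes a derivative of $u$ along the span of the $W_\alpha$, on which $u$ vanishes by \eqref{span}. Since no $d_\alpha/k$ is an integer, $C_\m=0$. So the Taylor series of $u$ at $V_0$ is zero.
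\end{proof}

\begin{example}
In case (K), take $A_h=\alpha y_h^2$ and $B_h=y_h^2$. Then $D(V)=(1+4\alpha^3)F_0-\alpha\sum y_h^6$ and $D'(V)=\prod_h(x_ix_j+\alpha x_h^2)$. The theorem becomes Bailey's cubic transformation
\[
(1+4\alpha^3)^{-1/2}\,{}_3F_2\Big(\tfrac16,\tfrac12,\tfrac56;1,1;\frac{27\alpha^3}{(1+4\alpha^3)^3}\Big)={}_3F_2\big(\tfrac12,\tfrac12,\tfrac12;1,1;-\alpha^3\big).
\]
\end{example}

\section{A Period Doubling Transformation}
\subsection{The action on all periods}
We write $F=D(V)$ and $F'=D'(V)$. For $V$ near $V_0$, let $e$ and $e'$ be their torus cycles.

\begin{proposition}\label{psi}
On $\cV^\circ$ there is a flat $\F$-linear isomorphism $\psi\colon\Lambda(F')_\F\to\Lambda(F)_\F$ with
\[
\int_{\psi\gamma}\omega_F=\int_\gamma\omega_{F'} ,
\]
and $\psi(e')=e$ near $V_0$. It multiplies the form by a constant $\mu>1$, and $\vol(F')=\mu\vol(F)$. If $V\in\cV$ and $D(V)$ is general, then $V\in\cV^\circ$ and $D'(V)$ is general.
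\end{proposition}
\begin{proof}
The maps $D$ and $D'$ are dominant, so they map $\pi_1(\cV^\circ)$ onto subgroups of finite index. Hence the periods of $F$ and the periods of $F'$ span two irreducible local systems of holomorphic functions on $\cV^\circ$. They share a non-zero germ by Theorem \ref{invariance}, so they coincide. This gives $\psi$ over $\C$, with $\psi(e')=e$. It is defined over $\F$, because the monodromy orbit of $e'$ spans $\Lambda(F')_\F$. By Schur's lemma it multiplies the form by a constant $\mu$. Fact \ref{periods}(2) gives $\vol(F')=\mu\vol(F)$.

Let $D(V)$ be general, and let $B$ be a small ball around $V$. The local system $\Lambda(F)$ is trivial on $B$, so $\Lambda(F')$ is trivial on the connected set $B\cap\cV^\circ$. After choosing markings, $[F']=\Phi(v(F)\circ\psi)$ on this set. At $V$ the vector $v(F)\circ\psi$ is general, so the equality extends to $V$ by continuity. By Fact \ref{periods}(3), $D'(V)$ is non-singular and general.

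Finally take a general $F\in\cU$. All $\cR^jF$ are then general, and $\vol(\cR^jF)=\mu^j\vol(F)$. They converge to a multiple of $F_0$, which has infinite volume. By Fatou's lemma, $\mu>1$.
\end{proof}

\subsection{The case of K3 surfaces}
We use one fact on Verra fourfolds, due to Laszlo and van Geemen; see \cite[\S9.8]{vG} and \cite[\S3.1]{KKM}.

\begin{fact}\label{verra}
In case (K), for very general $V$, the lattices $\Lambda(F)$ and $\Lambda(F')$ contain Hodge isometric sublattices of index two.
\end{fact}

\begin{theorem}\label{doubling}
In case (K), let $F\in\cU$ and $F'=\cR F$ be non-singular. For each decomposition $\Lambda(F)=\Z e\oplus L\oplus\Z f$ there is a decomposition $\Lambda(F')=\Z e'\oplus L'\oplus\Z f'$, with an isometry $\ell\mapsto\ell'$ from $L$ to $L'$, such that
\[
\psi(e')=e,\qquad\psi(\ell')=2\ell,\qquad\psi(f')=4f .
\]
In particular, $F'$ has period point $2Z$ if $F$ has period point $Z$.
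\end{theorem}
\begin{proof}
By flatness we may take $V$ very general and near $V_0$. Fact \ref{verra} gives a rational Hodge isometry $\varphi\colon\Lambda(F')_\Q\to\Lambda(F)_\Q$ and a lattice $N$ of index two in both $\Lambda(F)$ and $\varphi\Lambda(F')$. The rational endomorphism $\varphi^{-1}\psi$ has the very general vector $v(F')$ as an eigenvector, so it is a scalar. Thus $\psi=c\varphi$ with $c^2=\mu>1$, and we may assume $c>1$.

The vector $2\varphi(e')=2e/c$ lies in $\Lambda(F)$, and $e$ is primitive by Lemma \ref{prim}. Hence $c=2$ and $e/2\in\varphi\Lambda(F')$. So $(N,e)\subset2\Z$, and comparing indices gives $N=\Z e\oplus L\oplus2\Z f$. Therefore
\[
\varphi\Lambda(F')=\Z\tfrac e2\oplus L\oplus2\Z f .
\]
Take the preimage of this decomposition under $\varphi$.
\end{proof}

\subsection{The limit at the cusp}
Fix a general form in $\cU$. Choose markings for it and for its image under $\cR$ in which both torus cycles correspond to one vector $e\in\Lambda$. In case (K), choose them as in Theorem \ref{doubling}. Then $\psi$ becomes a similitude of $\Lambda_\F$ fixing $e$. Put $gv=v\circ\psi$ for $v\in\Omega$, so that
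\[
(gv)(e)=v(e),\qquad\langle gv,gv\rangle=\mu\langle v,v\rangle,\qquad gv_Z=v_{2Z}\ \text{ in case (K)}.
\]
In case (K), the \emph{mirrors} are the hyperplanes of the positive cone orthogonal to unigonal vectors of $L$.

\begin{lemma}\label{cusp}
Let $v\in\Omega$. In case (K), assume that $Y=\Imag Z$ lies on no mirror. Then $\Phi(g^jv)\to[v(e)^{-k}F_0]$ as $j\to\infty$.
\end{lemma}
\begin{proof}
By homogeneity we may assume $v(e)=1$. Let $I$ be a homogeneous invariant polynomial. We first show that $I(\Phi(g^jv))$ has a limit independent of $v$.

In cases (G) and (E), $I\circ\Phi$ is an automorphic form on a ball of dimension at least two, and $e$ is a cusp. Its Fourier--Jacobi expansion shows that it tends to one constant along every sequence with $v(e)=1$ and $\langle v,v\rangle\to\infty$.

In case (K), any two unigonal vectors $\delta,\delta'\in L$ are congruent modulo $2L$. If their mirrors were distinct and met, we would have $(\delta,\delta')=0$ and $((\delta-\delta')/2)^2=-1$, which is impossible. So the mirrors are disjoint. Their reflections lie in $\Gamma$ and permute the chambers transitively. We may therefore fix the chamber $\mathcal C$ containing $Y$.

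By \eqref{est}, $I(\Phi(v_Z))$ is holomorphic on the tube over the convex set $\mathcal C\cap\{Y^2>2\}$. It is $L$-periodic, so it has an absolutely convergent expansion $\sum_{\ell\in L^*}a(\ell)e^{2\pi i(\ell,Z)}$ there. Suppose that $a(\ell)\ne0$. We claim that $\ell\ge0$ on $\mathcal C$.

Let $\delta^\perp$ be a wall of $\mathcal C$. Then $L=\Z\delta\oplus L_\delta$ with $L_\delta$ of signature $(1,17)$. If $\ell$ is negative somewhere on this wall, then $(\ell,u)<0$ for an isotropic $u\in L_\delta$ in the closed positive cone. Take $w\in L_\delta$ with $(w,u)=0$ and $w^2<0$, and let $\sigma$ be the Eichler transvection attached to $u$ and $w$. It preserves $\mathcal C$, so $a(\sigma^j\ell)=a(\ell)$. But
\[
(\sigma^j\ell,Y)=-\tfrac12j^2w^2(\ell,u)(u,Y)+O(j)\longrightarrow-\infty,
\]
contradicting convergence. Thus $\ell\ge0$ on every wall of $\mathcal C$. If the convex set $\{\ell<0\}$ met $\mathcal C$, its part in the positive cone would lie in $\mathcal C$ and meet no mirror. This is impossible, since the isometry group of $L$ has finite covolume, so each of its orbits meets every half-space of the hyperbolic space. The claim follows. Hence $(\ell,Y)>0$ for $\ell\ne0$, and $I(\Phi(v_{2^jZ}))\to a(0)$.

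To identify the limit, take a general $F\in\cU$ with $\Pi(F)=1$, and with $Y$ on no mirror in case (K). The period vectors of the $\cR^jF$ form a sequence of the kind just considered, by Proposition \ref{psi} and Theorem \ref{doubling}. By Proposition \ref{contract} and Theorem \ref{invariance}, $\cR^jF\to F_0$. So the limit is $I(F_0)$.
\end{proof}

\section{Main Result}
\subsection{Expression of the limit through periods}
\begin{theorem}\label{limit}
In each of the cases (G), (E), (K), and for every $F\in\cU$, the forms $\cR^jF$ converge to $M(F)F_0$ with $\|\cR^jF\|\le(C\|F\|)^{p^j}$. The limit is given by the period \eqref{series}:
\[
M(F)=\Pi(F)^{-k}.
\]
\end{theorem}
\begin{proof}
The convergence is Proposition \ref{contract}. By Theorem \ref{invariance}, $\Pi(\cR^jF)^k=\Pi(F)^k$ for all $j$. Let $j\to\infty$ and use $\Pi(MF_0)^k=1/M$.
\end{proof}

As in the complex theory of Gauss's mean, we now allow other branches at finitely many steps.

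\begin{definition}
An \emph{AGM sequence} from $F$ is a sequence $F=F^{(0)},F^{(1)},\dots$ in which consecutive terms form a step, and $F^{(j)}\in\cU$ and $F^{(j+1)}=\cR F^{(j)}$ for all large $j$. It converges to some $MF_0$, and we call $M$ a \emph{value} of $F$.
\end{definition}

\begin{theorem}\label{global}\
\begin{enumerate}
\item Every value of a non-singular $F$ is $(\int_\gamma\omega_F)^{-k}$ for an isotropic $\gamma\in\Lambda(F)_\F$. In case (K), $\gamma=2^m\gamma_0$ with $m\geq0$ and $\gamma_0\in\Lambda(F)$ primitive.
\item For $F$ outside a set of measure zero, $(\int_\gamma\omega_F)^{-k}$ is a value of $F$ for every $\gamma$ in the monodromy orbit of $e$. In case (K), this orbit consists of all primitive isotropic classes.
\end{enumerate}
For such $F$, the numbers $M^{-1/k}$, with $M$ a value of $F$, span the periods of $\omega_F$ over $\F$.
\end{theorem}
\begin{proof}
(1) For large $j$ the value is $\Pi(F^{(j)})^{-k}$. Transport the torus cycle of $F^{(j)}$ back to $F$ by the maps $\psi$. In case (K), Theorem \ref{doubling} and flatness show that each $\psi$ maps $\Lambda(F')$ into $\Lambda(F)$ with index a power of two.

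(2) The image $\mathcal S$ of $\cV^\circ$ in $\cA\times\cA$ is constructible, so it contains a dense Zariski open subset $\mathcal S_1$ of its closure. The map $v\mapsto(\Phi(v),\Phi(gv))$ is defined on a connected set. It sends a non-empty open subset to pairs $([F],[\cR F])$, so its image lies in the closure of $\mathcal S$. By the last assertion of Lemma \ref{normal}, the image meets $\mathcal S_1$. Hence $(\Phi(v),\Phi(gv))\in\mathcal S$ for all $v$ outside a nowhere dense analytic set $E$.

Call $v$ \emph{good} if it is general, if $g^jv\notin E$ for all $j\ge0$, and if, in case (K), $Y$ lies on no mirror. Almost every $v$ is good, and $\Gamma$ is countable. By Fact \ref{periods}(2), for almost every $F$ the vector $v(F)$ is good for every marking.

Take such an $F$ and a marking in which $\gamma=e$. Put $v=v(F)$ and $M=v(e)^{-k}$. Choose non-singular forms $F^{(j)}$ with period vectors $g^jv$, starting with $F^{(0)}=F$. Non-singular forms with the same class in $\cA$ are $\SL_n$-equivalent. So consecutive terms form steps, whichever representatives we choose.

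By Lemma \ref{cusp}, $[F^{(j)}]\to[MF_0]$. For $j\geq1$ choose $F^{(j)}$ of minimal norm in its orbit, for an $\mathrm{SU}_n$-invariant norm. The form $F_0$ is also minimal, since the moment map vanishes on it. The quotient map is proper on minimal vectors, and its fibres there are $\mathrm{SU}_n$-orbits \cite{KN}. So we may arrange that $F^{(j)}\to MF_0$. In case (G), matrices tending to the identity then move two roots to $0$ and $\infty$. Thus $F^{(j)}\in\cU$ for large $j$.

Let $e_j\in\Gamma e$ be the torus cycle of $F^{(j)}$. The numbers $(g^jv)(e_j)=\Pi(F^{(j)})$ are bounded. We show that $e_j$ is proportional to $e$ for large $j$. In cases (G) and (E), isotropic vectors $e$, $e_j$ and any $v'\in\Omega$ satisfy
\[
|\langle e,e_j\rangle|\,\langle v',v'\rangle\le2|v'(e)|\,|v'(e_j)|,
\]
by the Cauchy--Schwarz inequality in the definite space orthogonal to $v'$. Taking $v'=g^jv$ and using discreteness gives $\langle e,e_j\rangle=0$ for large $j$, as required. In case (K), write $e_j=be+\ell+af$. By \eqref{est}, $a=0$ for large $j$. Then $\ell$ is isotropic and $2^j(Y,\ell)$ is bounded. Since $|(Y,\ell)|$ has a positive minimum on the non-zero isotropic vectors of $L$, we get $\ell=0$ for large $j$.

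So $e_j$ is a unit multiple of $e$, and $\Pi(F^{(j)})^{-k}=M$. From such an index on, continue with $\cR$. All further terms are general by Proposition \ref{psi}, and the value is $M$ by Theorem \ref{limit}.

In case (K), a primitive isotropic vector $\gamma$ satisfies $(\gamma,\Lambda)=\Z$, because the discriminant form has no non-zero isotropic element. By Eichler's criterion such vectors form one $\Gamma$-orbit. The last assertion follows from irreducibility.
\end{proof}

\subsection{A recursion in square roots for eight points}
In case (G), write $F\in\cU$ and its image as
\[
F=c\,s^4\prod_{i=1}^3\Big(1-\frac{\xi_i}s\Big)(1-\eta_is),\qquad
\cR F=c'\,t^4\prod_{i=1}^3\Big(1-\frac{\xi'_i}t\Big)(1-\eta'_it),
\]
with small $\xi_i,\eta_i,\xi_i',\eta_i'$. The number $c$ and the products $\xi_i\eta_j$ determine $F$ up to rescaling $s$. Put $\xi_0=\eta_0=0$ and $a_0=b_0=-1$. For $i,j\ge1$ put
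\[
a_i=\prod_{j=1}^3\sqrt{1-\xi_i\eta_j},\qquad b_j=\prod_{i=1}^3\sqrt{1-\xi_i\eta_j},
\]
using principal square roots. For $\alpha,\beta\in\{0,1\}$ define
\[
N_{\alpha\beta}=\sum_{i,j=0}^3\frac{a_ib_j\,\xi_i^\alpha\eta_j^\beta}{(1-\xi_i\eta_j)\prod_{i'\ne i}(\xi_i-\xi_{i'})\prod_{j'\ne j}(\eta_j-\eta_{j'})},\qquad\Delta=N_{00}N_{11}-N_{01}N_{10}.
\]

\begin{theorem}\label{closed}
For non-singular $F\in\cU$, with $\varepsilon$ small enough and the roots suitably numbered,
\[
\xi'_i\eta'_j=-\frac{(N_{11}-N_{01}\xi_i)(N_{11}-N_{10}\eta_j)}{\Delta\,\xi_i\eta_j},\qquad
c'=c\,\frac{\xi_1\xi_2\xi_3\,\eta_1\eta_2\eta_3\,\Delta}{4N_{11}^2}.
\]
The iterates of $c$ converge quadratically to $c\,\big(\sum_{N\geq0} h_N(\xi)h_N(\eta)\big)^{-4}$, where $\sum_Nh_N(\xi)z^N=\prod_{i=1}^3(1-\xi_iz)^{-1/4}$.
\end{theorem}
\begin{proof}
The last assertion is Theorem \ref{limit}. By continuity we may assume that $F$ is generic. Put $\hat\xi=\xi_1\xi_2\xi_3$ and $\hat\eta=\eta_1\eta_2\eta_3$. If $a_0$ and $b_0$ were $+1$, the $N_{\alpha\beta}$ would be divided differences of holomorphic functions. Separating the contributions of the two sign changes, we find that, as $\|F\|\to0$,
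\begin{equation}\label{asym}
N_{11}\to1,\quad\hat\xi N_{01}\to0,\quad\hat\eta N_{10}\to0,\quad\hat\xi\hat\eta N_{00}\to4,\quad\hat\xi\hat\eta\Delta\to4 .
\end{equation}
In particular $N_{11}\Delta\ne0$.

Write $F=\lambda D(r,l)$ with $(r,l)$ normal. Then $P=\Res_t(r,l)=c_P\prod_{i=0}^3(s-\xi_i)$ and $Q=\disc_tr=\prod_j(1-\eta_js)$, with $c=\lambda c_P$. Let $P'=\Res_s(r,l)$ and $Q'=\disc_sr$. The polynomial
\[
J=(2r_2t+r_1)l_0-(r_1t+2r_0)l_1
\]
has degree at most three in $s$ and satisfies $J^2=Ql^2+4Pr$. Hence $J(\xi_i,t)=-a_il(\xi_i,t)$. The sign is read from the coefficient of $t$ for $i\ge1$, and from $J(0,t)=l(0,t)$ for $i=0$. Put
\[
\rho_j(t)=b_j\sum_{i=0}^3\frac{a_i\,l(\xi_i,t)}{(1-\xi_i\eta_j)\prod_{i'\ne i}(\xi_i-\xi_{i'})},\qquad r^*(\eta,t)=\eta^2r(1/\eta,t).
\]
By Lagrange interpolation, $\eta^3J(1/\eta,t)$ equals $-b_j\rho_j(t)$ at $\eta=\eta_j$. The identity for $J^2$ then gives $\rho_j(t)^2=4c_Pr^*(\eta_j,t)$ for $0\le j\le3$.

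Let $z=-u_6/(t+u_5)$, so that $l(\xi,t)=(t+u_5)(\xi-z)$. Put
\[
N(z,\eta)=N_{11}-N_{01}z-N_{10}\eta+N_{00}z\eta .
\]
Then $(t+u_5)N(z,\eta_h)$ is the second divided difference of the three values $\rho_j(t)$, $j\ne h$, at the nodes $\eta_j$. If it vanishes, the quadratic $r^*(\cdot,t)$ agrees at three points with the square of a linear polynomial, so $Q'(t)=0$. Since $\Delta\ne0$, the four equations $N(z,\eta_h)=0$ give all four roots of $Q'$.

For $t=0$ we have $r^*=(1+u_1\eta)^2$, and $\rho_j(0)$ is close to $2$ for $j\ge1$. So these three values are linear in $\eta_j$, and the root $t=0$ belongs to $h=0$. It follows that $t=A(N_{11}/z-N_{01})$ with $A=-u_6/N_{11}$. The finite roots of $P'$ are given by $z=\xi_i$ for $i\geq1$. The equation $N(z,\eta)=0$ reads $(N_{11}/z-N_{01})(N_{11}/\eta-N_{10})=-\Delta$. Therefore
\[
\xi_i'=A\Big(\frac{N_{11}}{\xi_i}-N_{01}\Big),\qquad\eta_j'=-\frac1{A\Delta}\Big(\frac{N_{11}}{\eta_j}-N_{10}\Big),
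\]
which proves the first formula.

The coefficient of $t^3$ in $P'$ is $1-u_4u_6$. Comparing with the coefficient of $s$ in $P$ shows that this equals $c_P\hat\xi/u_6$. Write $Q'=d\,t\prod(1-\eta'_jt)$. The quartics $Q$ and $Q'$ come from one form of bidegree $(2,2)$, so they have the same discriminant \cite[\S6.1]{BH}. This gives $d^6=(\hat\eta A\Delta/N_{11})^6$. Since $\cR F=-\lambda P'Q'/4$, the formula for $c'$ holds up to a sixth root of unity. That root is $1$ by \eqref{asym}.
\end{proof}

\subsection{The formula of Kato and Matsumoto}
Let $G_{a,b,c,d}(T)=T(T-a^2)(T-b^2)(T-c^2)(T-d^2)$, regarded as an octic with a triple root at $\infty$. Put $(\theta_i)=(-a,b,c,d)$ and $\sigma=\frac12\sum\theta_i$, and suppose $\sigma\ne0$. The curve
\[
r(T,T')=(T-T'-\sigma^2)^2-4\sigma^2T'=0
\]
is parametrized by $T=\theta^2$, $T'=(\theta-\sigma)^2$. There is a unique $l=TT'+\cdots$ of bidegree $(1,1)$ which restricts to $\prod(\theta-\theta_i)$. We find
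\[
D(r,l)=16\sigma^2G_{a,b,c,d}(T),\qquad D'(r,l)=-4\sigma^2T'\prod_i\big(T'-(\theta_i-\sigma)^2\big).
\]
With the notation \eqref{KMrec}, the numbers $(\theta_i-\sigma)^2$ are $4a'^2$, $4(a'^2-d'^2)$, $4(a'^2-c'^2)$ and $4(a'^2-b'^2)$. The substitution $T'=4(a'^2-S)$, normalized to determinant one, therefore turns $D'(r,l)$ into $16\sigma^2G_{a',b',c',d'}(S)$.

This is the branch $\cR$ when $a,b,c,d$ are close to each other. Indeed, in the coordinates $s=1-a^2/T$ and $t=T'/(T'-4a'^2)$ the pair is normal up to scaling. For $a=b=c=d$ it has $u_1=u_5=u_6=0$, so $H$ moves it as close to $V_0$ as we wish.

By Theorem \ref{invariance}, the integral
\[
\frac1{2\pi i}\oint\frac{dT}{G_{a,b,c,d}(T)^{1/4}}=a^{-1/2}F_D\Big(\tfrac14,\tfrac14,\tfrac14,\tfrac14,1;1-\frac{b^2}{a^2},1-\frac{c^2}{a^2},1-\frac{d^2}{a^2}\Big),
\]
taken around $a^2,b^2,c^2,d^2$, is invariant under \eqref{KMrec} near the diagonal. By analyticity it is invariant for all positive $a,b,c,d$. Passing to the limit recovers \eqref{KMform}.

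\begin{thebibliography}{99}
\bibitem{Bea} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. \textbf{1194} (1986), 8--18.
\bibitem{BH} M. Bhargava and W. Ho, \emph{Coregular spaces and genus one curves}, Camb. J. Math. \textbf{4} (2016), 1--119.
\bibitem{BB} J. M. Borwein and P. B. Borwein, \emph{A cubic counterpart of Jacobi's identity and the AGM}, Trans. Amer. Math. Soc. \textbf{323} (1991), 691--701.
\bibitem{BM} J.-B. Bost and J.-F. Mestre, \emph{Moyenne arithm\'etico-g\'eom\'etrique et p\'eriodes des courbes de genre 1 et 2}, Gaz. Math. \textbf{38} (1988), 36--64.
\bibitem{Cox} D. A. Cox, \emph{The arithmetic-geometric mean of Gauss}, Enseign. Math. \textbf{30} (1984), 275--330.
\bibitem{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.
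\bibitem{DL} R. Donagi and R. Livn\'e, \emph{The arithmetic-geometric mean and isogenies for curves of higher genus}, Ann. Scuola Norm. Sup. Pisa \textbf{28} (1999), 323--339.
\bibitem{vG} B. van Geemen, \emph{Some remarks on Brauer groups of K3 surfaces}, Adv. Math. \textbf{197} (2005), 222--247.
\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. \textbf{84} (1990), 255--271.
\bibitem{KKM} G. Kapustka, M. Kapustka and R. Moschetti, \emph{Equivalence of K3 surfaces from Verra threefolds}, arXiv:1712.06958.
\bibitem{KM} T. Kato and K. Matsumoto, \emph{The common limit of a quadruple sequence and the hypergeometric function $F_D$ of three variables}, Nagoya Math. J. \textbf{195} (2009), 113--124.
\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732} (1979), 233--243.
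\bibitem{KS} K. Koike and H. Shiga, \emph{Isogeny formulas for the Picard modular form and a three terms arithmetic geometric mean}, J. Number Theory \textbf{124} (2007), 123--141.
\bibitem{Loo} E. Looijenga, \emph{Compactifications defined by arrangements, II}, Duke Math. J. \textbf{119} (2003), 527--588.
\bibitem{MN} K. Matsumoto and R. Nakano, \emph{The algebro-geometric aspect of the iterated limit of a quaternary of means of four terms}, arXiv:2512.22002.
\bibitem{MT} K. Matsumoto and T. Terasoma, \emph{Thomae type formula for K3 surfaces given by double covers of the projective plane branching along six lines}, arXiv:1001.4865.
\bibitem{Mos} G. D. Mostow, \emph{Generalized Picard lattices arising from half-integral conditions}, Publ. Math. IH\'ES \textbf{63} (1986), 91--106.
\bibitem{Nak} R. Nakano, \emph{The constant in Thomae-type formulas for eight points on the complex projective line}, arXiv:2609.06439.
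\bibitem{Sha} J. Shah, \emph{A complete moduli space for K3 surfaces of degree 2}, Ann. of Math. \textbf{112} (1980), 485--510.
\bibitem{Ver} A. Verra, \emph{The Prym map has degree two on plane sextics}, The Fano Conference, Univ. Torino, 2004, 735--759.
\bibitem{WYZ} S. Wang, C. Yu and Z. Zheng, \emph{Double integrals and transformation formulas for Appell--Lauricella hypergeometric functions $F_D$}, arXiv:2602.03601.
\bibitem{YZ} C. Yu and Z. Zheng, \emph{Commensurability among Deligne--Mostow monodromy groups}, arXiv:2411.09682.
\end{thebibliography}
\end{document}
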